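# Counterexamples to the Colling–Dunajski conjecture on quasi-Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colling and Dunajski conjectured that every closed $m$-quasi-Einstein manifold with $m<0$ and $\lambda\le0$ is trivial. De Carvalho and Costa-Filho proved this for $m\le-2$. We show that the conjecture is false in every dimension $n\ge4$, for every negative $m$ sufficiently close to zero.

## 1. Introduction

An *$m$-quasi-Einstein manifold* is a Riemannian manifold $(M^n,g)$ with a vector field $X$ such that
$$\operatorname{Ric}+\tfrac12\mathcal L_Xg-\tfrac1m X^\flat\otimes X^\flat=\lambda g \tag{1}$$
for constants $m\neq0$ and $\lambda$. It is *trivial* if $X\equiv0$. For closed $M$ and $\lambda\le0$, triviality is known in the following cases:

* $X$ is a gradient (Kim–Kim [KK]; see [CD, Proposition 2.4]);
* $m\le 2-n$ (Colling–Dunajski [CD, Theorem 1.3]);
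* $m\le-2$ (the main theorem of de Carvalho–Costa-Filho [CC]).

Colling and Dunajski conjectured triviality for all $m<0$. In the remaining range, Wang [W] recently proved rigidity for $n=3,4$ and $\lambda<0$ under a priori bounds on $(g,X)$, when $dX^\flat$ is small or $m$ is close to $2-n$. We settle the conjecture in the negative.

**Theorem.** *There is $m_0>0$ such that, for every $n\ge4$ and every $m\in(-m_0,0)$, some closed connected orientable $n$-manifold carries a smooth solution of (1) with $\lambda<0$ and $X\not\equiv0$. For $n=4,5$ the manifold can be taken to be the connected sum of a closed hyperbolic manifold with $S^1\times S^{n-1}$.*

Thus the theorem of [CC] cannot be extended to all $m<0$. The examples are non-gradient by [KK]. By the maximum principle in the proof of [CD, Theorem 1.3], they have no nonzero Killing field commuting with $X$. So the Killing field theorem [CD, Theorem 1.1] does not extend to these $m$ either.

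Our $m_0$ is not explicit. We make no claim about $n=3$, about $\lambda=0$, or about $-2<m\le-m_0$.

**Idea.** Put $W=-X^\flat/m$ and $F=\lambda+\operatorname{div}W+m|W|^2$. We attach a small wormhole to a hyperbolic manifold at two points of a very short closed geodesic. Near the wormhole, $W$ is close to a closed form, locally $d\varphi$. To first order, the Bianchi identity says that $e^{2\varphi}F$ solves a Laplace equation and has no flux through the wormhole. This gives one obstruction to the gluing.

Across the wormhole, $\varphi$ changes by an amount of order $|m|^{-1/2}$, so $F$ is amplified by an exponentially large factor. At one particular size of the wormhole, this amplification exactly compensates for the decay of a quadrupole. There the obstruction changes sign.

**Borrowed tools.** The wormhole is that of Ellis [E], Bronnikov [B] and Giddings–Strominger [GS]. The hyperbolic manifolds come from the construction of Agol [A] and Belolipetsky–Thomson [BT]. We also use DeTurck's trick in the Bianchi gauge, Koiso's inequality [K], an energy estimate of Saint-Venant type, and mixed Hölder–$L^2$ norms in the spirit of [HJ].

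## 2. Equations and conventions

The product of a solution with a closed hyperbolic manifold of dimension at least 2, scaled to have Einstein constant $\lambda$, is again a solution. So **we assume $n\in\{4,5\}$**. Put
$$\nu=n-2,\qquad m=-\kappa^2\quad(\kappa>0),\qquad \theta=\kappa W.$$
We write $\Delta=\operatorname{tr}\nabla^2$, $\delta$ for the codifferential, $\delta^*$ for the symmetrized covariant derivative of a one-form, and $\beta h=\operatorname{div}h-\frac12d\operatorname{tr}h$. Equation (1) is $E=0$, where
$$E=\operatorname{Ric}-m(\delta^*W+W\otimes W)-\lambda g=\operatorname{Ric}+\kappa\,\delta^*\theta+\theta\otimes\theta-\lambda g .$$
For a function $F$ and a two-form $\omega$, define
$$\mathcal D(F,\omega)=dF+2FW-\delta\omega+(m+2)\iota_W\omega,$$
and let $B=\mathcal D(\lambda+\operatorname{div}W+m|W|^2,\ dW)$. Every pair $(g,W)$ satisfies
$$2\beta E+2mE(W,\cdot)=-mB. \tag{2}$$
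This identity is in [CC] for $E=0$ and in [W, Proposition 3.1] in general. It follows from
$$\beta\operatorname{Ric}=0,\qquad \beta(W\otimes W)=(\operatorname{div}W)W+\iota_WdW,$$
$$2\beta\delta^*W=\Delta W+\operatorname{Ric}(W)=d\operatorname{div}W-\delta dW+2\operatorname{Ric}(W),$$
on expressing $\operatorname{Ric}(W)$ through $E$.

Given a reference metric $\bar g$, put
$$\xi=\beta_{\bar g}(g-\bar g),\qquad \mathcal E=E-\delta_g^*\xi .$$
At $g=\bar g$, the linearization of $\mathcal E$ in $g$ has principal part $-\frac12\Delta$.

**Symmetry.** Let $G$ be the group of signed permutations of $x_1,\dots,x_n$ preserving the $x_1$-axis. It fixes no nonzero vector, constant two-form, or homogeneous polynomial of odd degree. Its invariant harmonic quadratic forms are the multiples of
$$q(x)=x_1^2-\frac{x_2^2+\dots+x_n^2}{n-1}.$$
*All unknowns and function spaces below are $G$-invariant.*

**Norms.** Weighted Hölder norms are the usual scale-invariant ones, taken on balls of radius comparable to a stated scale function. Where a circle factor is shorter than that scale, we pass to the local universal cover. Schauder estimates are then uniform, and blow-down limits are independent of the circle variable. We repeatedly use the following consequence of expansion in spherical harmonics.

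**(L)** A harmonic function on $\mathbb R^d\setminus\{0\}$ bounded by $C|x|^{-a}$, with $a\notin\mathbb Z$, vanishes.

## 3. The wormhole

We first study the system
$$\mathcal E=0,\qquad \operatorname{div}\theta=\kappa|\theta|^2,\qquad\text{with }\lambda=0\text{ and }d\theta=0. \tag{3}$$
It makes sense at $\kappa=0$.

On $\mathbb R\times S^{n-1}$, with coordinates $(s,y)$ and round metric $g_S$, let $w=2\cosh\nu s$. Let $\psi(s)$ be the odd function with $\psi'=\sqrt{\nu(\nu+1)}\operatorname{sech}\nu s$, and put $\psi_\infty=\psi(+\infty)$. Define
$$b=(1-\kappa^2/\nu)^{-1/2},\qquad g_\kappa=e^{2\kappa b\psi/\nu}w^{2/\nu}(ds^2+g_S),\qquad\theta_\kappa=b\,d\psi .$$
The warped product formulas give $\operatorname{Ric}(g_0)=-d\psi^2$ and $\Delta_{g_0}\psi=0$. The conformal change formula then shows that $(g_\kappa,\theta_\kappa)$ solves (3) with $\bar g=g_\kappa$.

Put $c_\pm=e^{\pm\kappa b\psi_\infty/\nu}$. In the coordinates $x=c_\pm e^{\pm s}y$ on the two ends,
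$$g_\kappa=(1+O(|x|^{-\nu}))|dx|^2,\qquad\psi=\pm\psi_\infty+O(|x|^{-\nu}).$$

Fix a one-form $\sigma=\sigma(s)\,ds$ supported in $|s|\le1$, with integral 1. To fix the size of the wormhole, we impose on metric perturbations the condition
$$\int_{\{s=0\}}\operatorname{tr}_{g_S}h=0. \tag{4}$$

**Lemma 1.** *Let $\tau\in\mathbb R$, and suppose $(h,\dot\theta)=(h,d\chi+\tau\sigma)$ solves the linearization of (3) at $(g_0,\theta_0)$, with $\kappa=0$. If (4) holds and $|h|+|\chi|=O(e^{-3|s|/2})$, then $(h,\chi,\tau)=0$.*

*Proof.* For closed $\theta$ we have $\beta(\operatorname{Ric}+\theta\otimes\theta)=(\operatorname{div}\theta)\theta$. Hence $\beta h$ solves
$$\Delta Z+\operatorname{Ric}(Z)=0. \tag{5}$$
Since $\operatorname{Ric}\le0$, a solution of (5) tending to zero at both ends vanishes. So $\beta h=0$, and $(h,\dot\theta)$ solves the linearization of $\operatorname{Ric}=-\theta\otimes\theta$.

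It suffices to show that each $O(n)$-isotypic component has the form $(\mathcal L_Zg_0,\mathcal L_Z\theta_0)$ with $Z\to0$ at both ends. Indeed, $\beta h=0$ then gives (5) for $Z$, so $h=0$ and $\dot\theta=0$. Integrating $\dot\theta$ from one end to the other gives $\tau=0$, and then $\chi=0$.

The standard decomposition of tensors on the sphere gives four decoupled types. Harmonics of degree one and Killing one-forms are excluded by $G$. Put $R=w^{1/\nu}$ and $T=\tanh\nu s$.

*Radial type.* Write $g_0=dl^2+R^2g_S$, with $l=0$ at $s=0$. Subtract a radial Lie derivative so that $h(\partial_l,\partial_l)=0$. The tangential equation is $RR_{ll}=\nu(1-R_l^2)$, and its linearization has the basis $R_l$, $R-lR_l$. Condition (4) excludes the second solution. Hence $h=\mathcal L_Zg_0$ with $Z=z(l)\partial_l$, and the radial equation gives $\dot\theta=\mathcal L_Z\theta_0$. Since $zR_l/R=O(R^{-3/2})$, we have $Z\to0$.

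*Tensor type.* Here $h=R^2a(s)P$, where $P$ is trace-free and divergence-free on the sphere and $\nabla^*\nabla P=\Lambda P$. The equation is $a''+\nu Ta'=(\Lambda+2)a$. The maximum principle gives $a=0$.

*Vector type.* Let $\alpha$ be a coclosed, non-Killing eigenform on the sphere. Subtracting a Lie derivative along a field of size $O(R^{-1/2})$ leaves $h=a(s)\,ds\odot\alpha$. The Codazzi equation gives $a\operatorname{div}_S\delta_S^*\alpha=0$, so $a=0$.

*Scalar type.* Let $\Delta_SY=-\Lambda Y$, with $\Lambda=\ell(\ell+\nu)$ and $\ell\ge2$. We remove the terms in $\nabla_S^2Y$ and $ds\odot dY$ by a Lie derivative along a field of size $O(R^{-1/2})$; this requires no integration. We are left with
$$h=2R^2Y(\Phi\,ds^2+\Psi g_S),\qquad\dot\theta=d(aY),$$
where $\Phi,\Psi,a$ are functions of $s$ of size $O(R^{-3/2})$. The trace-free tangential equation, the Codazzi equation and the Gauss equation give
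$$\Phi=-(\nu-1)\Psi,\qquad \nu(\Psi'-T\Phi)=\psi'a,$$
$$\psi'a'-\psi'^2\Phi=\nu(\Lambda-\nu-1)\Psi-(\nu+1)T\psi'a .$$
Eliminating $\Phi$ and $a$ yields $\Psi''+3\nu T\Psi'+(2\nu^2-\Lambda)\Psi=0$. So $\Xi=w^2\Psi$ satisfies
$$\Xi''-\nu T\,\Xi'=\Lambda\Xi .$$
At each end, a solution either decays or grows like $e^{(\ell+\nu)|s|}$. We have $\Xi=O(e^{(2\nu-3/2)|s|})$ and $\nu\le3$, so $\Xi$ decays at both ends. The maximum principle gives $\Xi=0$, and hence $\Phi=\Psi=a=0$. ∎

## 4. A handle on a flat cylinder

Let $N_0=(\mathbb R/2\mathbb Z)\times\mathbb R^{n-1}$, with coordinates $(x_1,x')$ and $r=|x'|$. The group $G$ fixes $p_+=(0,0)$ and $p_-=(1,0)$.

For small $\eta>0$, put $r_\pm=\eta c_\pm e^{\pm s}$. Remove the balls of radius $1/4$ about $p_\pm$, and attach the part $\{r_+<1/2,\ r_-<1/2\}$ of the wormhole by the maps
$$x=p_++r_+y,\qquad x=p_-+r_-(-y_1,y_2,\dots,y_n).$$
The result is a $G$-manifold $N\cong N_0\#(S^1\times S^{n-1})$. We have $H^2(N;\mathbb R)=0$ and $H^1(N;\mathbb R)^G=\mathbb R[\sigma]$. We identify the manifolds for different $\eta$ by reparametrizing $s$.

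Let $(\bar g,\bar\theta)$ equal $(\eta^2g_\kappa,\theta_\kappa)$ where $r_\pm\le1/4$. On $1/4\le r_\pm\le1/3$, cut off $\eta^2g_\kappa-|dx|^2$ and the potentials $b(\psi\mp\psi_\infty)$. Outside, $\bar g$ is flat and $\bar\theta=0$. The form $\bar\theta$ is closed. The error in (3) is $O(\eta^\nu)$ and is supported in the two annuli.

Let $\varrho$ be a scale function comparable to $\eta\cosh s$ on the wormhole and to $1+r$ elsewhere. For $a\in\{1/2,3/4\}$, let $\varpi_a=\varrho^{-3/2}$ where $\varrho\le1$, and $\varpi_a=\varrho^{-a}$ where $\varrho\ge1$. For $z=(h,\chi,\tau)$ satisfying (4), put
$$\|z\|_a=\|(h,\chi)\|_{C^{2,\alpha}_{\varpi_a}}+\eta^{3/2}|\tau| .$$
In particular $|h|+|\chi|\le C\varpi_a\|z\|_a$. We measure the equations in $C^{0,\alpha}$ with weight $\varpi_a\varrho^{-2}$.

**Proposition 2.** *For all sufficiently small $\kappa$ and $\eta$, system (3) has a smooth solution*
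$$(g_*,\theta_*)=(\bar g+h_*,\ \bar\theta+d\chi_*+\tau_*\sigma),\qquad\|(h_*,\chi_*,\tau_*)\|_{3/4}\le C\eta^2,$$
*with the corresponding bounds on all higher derivatives. The constants are independent of $\kappa$ and $\eta$, and the solution depends continuously on $\eta$. The linearization of (3) at this solution is injective on $\{z:\|z\|_{1/2}<\infty\}$.*

*Proof.* Let $L$ be the linearization at $(\bar g,\bar\theta)$. It is elliptic, with triangular principal part $(-\frac12\Delta h+\kappa\nabla^2\chi,\ \Delta\chi)$. We claim that $\|z\|_a\le C\|Lz\|$ uniformly for small $\kappa,\eta$.

Otherwise there is a sequence with $\kappa,\eta\to0$, $\|z\|_a=1$ and $Lz\to0$. On the rescaled wormhole, $\eta^{3/2}z$ subconverges to a solution as in Lemma 1, hence to zero. In particular $\eta^{3/2}\tau\to0$. By Schauder estimates, there are points where $(|h|+|\chi|)/\varpi_a$ is bounded below, and at these points $\varrho/\eta\to\infty$. Rescaling there gives a nonzero limit with harmonic components. There are three cases.

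* If $\varrho\to0$, the limit lives on $\mathbb R^n\setminus\{0\}$ and is $O(|x|^{-3/2})$. This contradicts (L).
* If $\varrho\asymp1$, the limit lives on $N_0\setminus\{p_\pm\}$. Its singularities are removable because $3/2<n-2$. It decays at infinity, so it vanishes.
* If $\varrho\to\infty$, the limit lives on $\mathbb R^{n-1}\setminus\{0\}$ and is $O(r^{-a})$. This contradicts (L).

This proves the claim.

Since $0<a<n-3$, the function $r^{-a}$ is a strict supersolution on the flat end. So the rough Laplacian is an isomorphism between the weighted spaces, by the maximum principle and exhaustion. Deforming the triangular term and the compactly supported lower-order terms to zero preserves the Fredholm property. The unknown $\tau$ compensates for condition (4). Thus $L$ has index zero and is uniformly invertible.

The nonlinear remainder $\mathcal Q$ satisfies
$$\|\mathcal Q(z)-\mathcal Q(z')\|\le C\eta^{-3/2}(\|z\|+\|z'\|)\|z-z'\|.$$
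The error is $O(\eta^2)$, so the contraction principle applies on a ball of radius $C\eta^2$. The linearization at the solution differs from $L$ by $O(\eta^{1/2})$ in operator norm, for both values of $a$. Elliptic regularity gives the higher derivative bounds. ∎

Put $W_*=\theta_*/\kappa$. Then $dW_*=0$ and $\operatorname{div}W_*+m|W_*|^2=0$. Let $\mathcal D_*$ be the operator $\mathcal D$ of $(g_*,W_*)$.

## 5. The obstruction

Let $Y=q|_{S^{n-1}}$, so that $\Delta_SY=-2nY$. On $N_0\setminus\{p_-\}$, define the periodic quadrupole
$$Q(x)=\sum_{j\text{ odd}}\frac{q(x-je_1)}{|x-je_1|^{n+2}} .$$
It is harmonic and decays at infinity. By $G$-invariance, $Q=Q_0+Q_2\,q(x)+O(|x|^4)$ near $p_+$. Restricting to the axis gives
$$Q_0=\sum_{j\text{ odd}}|j|^{-n}>0,\qquad Q_2=\frac{n(n+1)}2\sum_{j\text{ odd}}|j|^{-n-2}>0 .$$

Let $U$ be $q(x)$ times a radial cutoff equal to 1 for $r_+\le1/8$ and to 0 for $r_+\ge1/4$. Its flat Laplacian has the form $k(r_+)Y$. Define
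$$\zeta=-\frac{r_+^2k(r_+)}{2n}\,dY .$$
This one-form is supported in $1/8\le r_+\le1/4$, and $\operatorname{div}\zeta=\Delta U$ in the flat metric.

Let $f$ be the solution of $(wf')'=2nwf$ with $f\sim e^{ns}$ as $s\to-\infty$. It is positive and increasing. Hence $f\sim f_\infty e^{2s}$ as $s\to+\infty$, with $f_\infty>0$. **From now on $\eta$ is determined by $\kappa$ and a parameter $\gamma$:**
$$\gamma=\frac{\eta^{n+2}e^{4b\psi_\infty/\kappa}}{f_\infty}\ \in\ J:=\Big[\frac1{2Q_2},\frac2{Q_2}\Big]. \tag{6}$$
In particular, $\eta$ is exponentially small in $1/\kappa$.

**Proposition 3.** *For all sufficiently small $\kappa$ and all $\gamma\in J$, the following holds. Suppose $t,c\in\mathbb R$ and $(F,\omega)$ satisfy on $N$*
$$\mathcal D_*(F,\omega)=t\zeta,\qquad d\omega=0,\qquad |F-c|+|\omega|=O(r^{-1/2}).$$

*(a) If $c=0$, then $F$, $\omega$ and $t$ vanish.*

*(b) If $c=1$, then $t<0$ at the left endpoint of $J$, and $t>0$ at the right endpoint.*

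*Proof.* Split $N$ into the handle
$$\mathcal H=\{r_+\le1/16,\ r_-\le1/16\}=\{s_-\le s\le s_+\}$$
and the closure $\Omega$ of its complement. Here $\pm s_\pm=\log(1/\eta)+O(1)$.

On $\Omega$ we have $W_*=d\varphi$ with $\varphi=O(\kappa^{-1}\eta^2\varrho^{-3/4})$. Continue $\varphi$ into $\mathcal H$ across $s=s_+$. There
$$\varphi=\kappa^{-1}\big(b(\psi-\psi_\infty)+O(\eta^{1/2})\big).$$
Put $u=e^\varphi$. At $s=s_-$, the value of $u$ from $\Omega$ is $\Theta$ times its value from $\mathcal H$, where $\Theta=e^{(2b\psi_\infty+\tau_*)/\kappa}$. By (6),
$$\Theta^2\eta^{n+2}/f_\infty=\gamma(1+o(1))\quad\text{as }\kappa\to0. \tag{7}$$

On each piece put $A=u^2F$. Multiplying the equation by $u^{m+2}$ gives
$$u^m\,dA=\delta(u^{m+2}\omega)+t\,u^{m+2}\zeta. \tag{8}$$
Consequently
$$\operatorname{div}(u^m\,dA)=t\operatorname{div}(u^{m+2}\zeta),\qquad\int_{\{s\}\times S^{n-1}}u^m\,\partial_{\mathbf n}A=0\quad(s_-\le s\le s_+). \tag{9}$$

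Consider any sequence of solutions with $\kappa\to0$ and $(F,t)\neq0$. By the maximum principle on $\mathcal H$, we may normalize so that $\sup_\Omega|A|+|t|=1$. Passing to a subsequence, we assume that $\gamma$, $c$ and $t$ converge.

*Step 1: a bound on the handle.* Put $\hat f=\eta^2f/f_\infty$. Then $\hat f(s_+)\asymp1$ and $\hat f(s_-)\asymp\Theta^{-2}$. So the continuation of $A|_{\mathcal H}$ is $O(\hat f)$ on the collars $1/16\le r_\pm\le1/8$. Let $K=1+\sup_{\mathcal H}|A|/\hat f$.

Up to a constant factor, the coefficients $u^m\sqrt{g_*}\,g_*^{ij}$ on $\mathcal H$ equal $w$ times those of $ds^2+g_S$, with relative error $O(\eta^{1/2})$ in every $C^k$. Let $\bar A(s)$ be the spherical mean of $A$. Then (9) and interior estimates give
$$w^{-1}\partial_s(w\,\partial_sA)+\Delta_SA=O(\eta^{1/2}K\hat f),\qquad\bar A'=O(\eta^{1/2}K\hat f). \tag{10}$$

Let $A^0$ solve (10) with zero right-hand sides, with mean $\bar A(s_-)$, and with the same mean-free boundary values as $A$. For $a=w^{1/2}(A-\bar A)$, the first equation becomes
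$$a''=\Big(-\Delta_S+\frac{\nu^2}4+\frac{\nu^2}4\operatorname{sech}^2\nu s\Big)a+O(\eta^{1/2}Kw^{1/2}\hat f).$$
Only harmonics of degree at least 2 occur. So the operator in parentheses is at least $\mu^2$, where $\mu=(n+2)/2$. Moreover $w^{1/2}\hat f\asymp\eta^2e^{\mu s}$.

Apply the maximum principle for $\partial_s^2-\mu^2$ to $L^2(S^{n-1})$-norms. Its Dirichlet Green function is bounded in absolute value by $e^{-\mu|s-s'|}/2\mu$. For the mean, integrate the second equation in (10) from $s_-$. We obtain
$$\|A^0(s)\|_{L^2}\le C\hat f(s),\qquad\|(A-A^0)(s)\|_{L^2}\le C\eta^{1/2}|\log\eta|\,K\hat f(s). \tag{11}$$
Interior estimates now give $K\le C+o(1)K$. Hence $K\le C$.

*Step 2: the limit.* The $Y$-coefficient of $A^0$ has the form $\alpha\hat f(s)+\alpha'f(-s)$. Evaluating (11) at $s_\pm$ gives $\alpha=O(1)$ and $\alpha'=O(\eta^{n+4})$. We may assume that $\alpha$ converges.

At fixed $r_+$, we have $\hat f\to r_+^2$ and $\alpha'f(-s)\to0$. At fixed $r_-$, equation (7) gives $\Theta^2\hat f\to\gamma r_-^{-n}$, while $\Theta^2\alpha'f(-s)=O(r_-^2)$.

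Thus $A|_\Omega$, continued into both ends of the handle, subconverges to a function $A_\infty$ on $N_0\setminus\{p_\pm\}$ with $\Delta A_\infty=t\Delta U$. By (11), it is $O(r_+^2)$ near $p_+$. Near $p_-$ it is $O(r_-^{-n})$ and has constant spherical mean. Therefore
$$A_\infty=\alpha\,r_+^2Y+O(r_+^4)\ \text{ near }p_+,\qquad A_\infty=\gamma\alpha\,r_-^{-n}Y+O(1)\ \text{ near }p_- .$$
On the end, $r^{-1/2}$ is a supersolution for all small $\kappa$. So $|A-c|\le Cr^{-1/2}$ uniformly, and $A_\infty\to c$ at infinity. The same bound shows that $(A_\infty,t)\neq0$.

The maximum principle now gives $A_\infty=c+\gamma\alpha Q+tU$. Comparing expansions at $p_+$, we find
$$c+\gamma\alpha Q_0=0,\qquad\alpha=\gamma\alpha Q_2+t .$$
If the limiting $c$ were zero, then $\alpha$, $t$ and $A_\infty$ would vanish. So it is nonzero, and
$$\frac tc=\frac{Q_2-\gamma^{-1}}{Q_0}.$$
Since the sequence was arbitrary, this proves (b). It also proves that, for small $\kappa$, $c=0$ forces $F=0$ and $t=0$.

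*Step 3: if $F=0$ and $t=0$, then $\omega=0$.* Write $\omega=dV$ with $V$ invariant. By (8), $\delta(u^{m+2}\omega)=0$, so
$$\operatorname{div}\big(u^{m+2}\omega(\cdot,V)\big)=u^{m+2}|\omega|^2 .$$
Let $\Pi(s)$ be the flux of this vector field through a sphere of $\mathcal H$, in the direction of increasing $s$. Let $\Pi_\infty(r)$ be its outward flux through $S^1\times S^{n-2}_r$.

The flux through such a hypersurface $\Sigma$ is unchanged if an exact form is added to $V|_\Sigma$. Invariant closed one-forms on $\Sigma$ are exact. So we may replace $V|_\Sigma$ by its coexact part for the round or product metric.

On the unit sphere $S^{n-1}$, the first coexact eigenvalue on one-forms is $2(n-2)\ge4$. On $S^1\times S^{n-2}_r$, for large $r$, the invariant coexact eigenvalues are at least $2(n-3)/r^2$. Indeed, an invariant form independent of $x_1$ has no $dx_1$-component, and the other Fourier modes have eigenvalue at least $\pi^2$.

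The product of the $L^2(\Sigma)$-norms of the normal and tangential parts of $\omega$ is at most $\frac12\|\omega\|_{L^2(\Sigma)}^2$. Hence
$$\Pi'\ge(4-o(1))|\Pi|\quad(\kappa\to0),\qquad r\Pi_\infty'\ge\big(2\sqrt{2(n-3)}-o(1)\big)|\Pi_\infty|\quad(r\to\infty).$$
The same estimate and the decay of $\omega$ give $|\Pi_\infty|\le Cr^{n-2}$. For $n=4,5$ we have $2\sqrt{2(n-3)}>n-2$. So $\Pi_\infty\le0$ for large $r$.

The divergence theorem on $\Omega$ and on $\mathcal H$ now gives
$$\Theta^{m+2}\Pi(s_-)-\Pi(s_+)\ge\int_\Omega u^{m+2}|\omega|^2,\qquad\Pi(s_+)-\Pi(s_-)=\int_{\mathcal H}u^{m+2}|\omega|^2. \tag{12}$$
Since $\Theta^{m+2}>1$, we get $\Pi(s_-)\ge0$. The differential inequality then gives $\Pi(s_+)\ge\eta^{-8+o(1)}\Pi(s_-)$. On the other hand, $\Theta^{m+2}\le C\eta^{-7}$ by (7). For small $\kappa$ this forces $\Pi(s_-)=0$, and (12) gives $\omega=0$. ∎

## 6. The hyperbolic manifolds

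Let $\mathbb T_\varepsilon$ be the quotient of $\mathbb H^n$ by a pure translation of length $2\varepsilon$. The group $G$ acts on it in Fermi coordinates as it does on $N_0$. The next lemma is the construction of [A, BT], with the symmetry recorded.

**Lemma 4.** *For a sequence $\varepsilon\to0$, there are closed connected orientable hyperbolic $n$-manifolds $M_\varepsilon$ with an isometric $G$-action such that:*

* *the tube of radius $1/\varepsilon$ about the core of $\mathbb T_\varepsilon$ embeds isometrically and equivariantly in $M_\varepsilon$;*
* *every unit ball in $M_\varepsilon$ is isometric to a unit ball in $\mathbb H^n$ or in $\mathbb T_\varepsilon$.*

*Proof.* The form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$ over $\mathbb Z[\sqrt2]$ defines a cocompact arithmetic lattice. Let $\Gamma(p)$ be its principal congruence subgroup of level $p$. Take $v_0=e_1$ and $v_1=e_0+je_1$, with $j\ge2$ an integer. The hyperplanes $H_i=v_i^\perp$ are at distance $\varepsilon$, where $\cosh\varepsilon=j/\sqrt{j^2-\sqrt2}$. Thus $\varepsilon\to0$ as $j\to\infty$. Fix $j$.

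For $T\in\Gamma(p)$, the number $(Tv_i,v_k)-(v_i,v_k)$ lies in $p\mathbb Z[\sqrt2]$. Its Galois conjugate is bounded independently of $T$ and $p$, because the conjugate form is definite. If $\operatorname{dist}(TH_i,H_k)\le10/\varepsilon$, the number itself is also bounded, so it vanishes for large $p$. When $i=k$, equality in the conjugate Cauchy–Schwarz inequality then gives $Tv_i=v_i$.

So two distinct hyperplanes of $\Gamma(p)\{H_0,H_1\}$ within distance $10/\varepsilon$ lie in different orbits and are at distance exactly $\varepsilon$. For large $p$, the group $\Gamma(p)$ also preserves orientation, and its nontrivial elements move every point by more than $10/\varepsilon$.

Cut $\mathbb H^n/\Gamma(p)$ along the images of $H_0$ and $H_1$, which are disjoint and embedded. Let $M_\varepsilon$ be the double of the piece containing their common perpendicular. The separation properties give both geometric assertions. The signed permutations of $x_2,\dots,x_n$ normalize $\Gamma(p)$ and fix $v_0,v_1$. Together with the reflection of the double, they give the action of $G$. ∎

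## 7. Gluing modulo the obstruction

Fix a small $\kappa$. In this section constants may depend on $\kappa$, but not on $\varepsilon$ or on $\gamma\in J$.

Scale $M_\varepsilon$ to have curvature $-\varepsilon^2$, and set $\lambda=-(n-1)\varepsilon^2$. On the tube the metric is
$$\cosh^2(\varepsilon r)\,dx_1^2+dr^2+\varepsilon^{-2}\sinh^2(\varepsilon r)\,g_{S^{n-2}},\qquad x_1\in\mathbb R/2\mathbb Z.$$
For $r\le1/\varepsilon$, it differs from the flat metric by $O(\varepsilon^2r^2)$.

Replace $\{r\le1\}$ by the corresponding part of $N$. This gives $M\cong M_\varepsilon\#(S^1\times S^{n-1})$. Let the reference metric $\bar g_\varepsilon$ equal $\bar g$ on $\{r\le1\}$ and the hyperbolic metric outside $\{r\le2\}$, interpolating in between. Let $\upsilon$ be a cutoff equal to 1 for $r\le1/(4\varepsilon)$ and to 0 for $r\ge1/(2\varepsilon)$. We seek
$$g=\bar g_\varepsilon+\upsilon h_*+h,\qquad W=\upsilon W_*+v,\qquad t\in\mathbb R,$$
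with $h$ satisfying (4), such that
$$\mathcal E(g,W)=0,\qquad B(g,W)=t\zeta. \tag{13}$$

Use the scale function $\rho=\min(1+r,1/\varepsilon)$, taken comparable to 1 on the handle and equal to $1/\varepsilon$ off the tube. Let $\mathcal O=M\setminus\{r<1/\varepsilon\}$, and define
$$\|P\|_{k,a}=\|P\|_{C^{k,\alpha}_{\rho^{-a}}}+\sum_{i\le k}\varepsilon^{\frac{n-1}2-a-i}\|\nabla^iP\|_{L^2(\mathcal O)} .$$
Give $z=(h,v,t)$ the norm $\|h\|_{2,1/2}+\|v\|_{2,3/2}+|t|$. Measure the two equations in $\|\cdot\|_{0,5/2}$ and $\|\cdot\|_{0,7/2}$ respectively.

**Proposition 5.** *For small $\varepsilon$ and all $\gamma\in J$, system (13) has a smooth solution with $\|z\|\le C\varepsilon^{1/4}$, depending continuously on $\gamma$.*

*Proof.* The linearization $L$ at $z=0$ is elliptic, with triangular symbol homotopic to that of the Laplacian. The unknown $t$ compensates for (4), so $L$ has index zero. We claim that $\|z\|\le C\|Lz\|$. Suppose instead that $\varepsilon\to0$, $\gamma$ converges, $\|z\|=1$ and $Lz\to0$.

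*The core.* On compact subsets of $N$, $z$ subconverges to a solution of the linearized system at $(g_*,W_*)$ with $\lambda=0$. At this background $F$ and $dW$ vanish. So the second equation reads
$$\mathcal D_*(\dot F,dv)=t\zeta,$$
where $\dot F$ is the variation of $\operatorname{div}W+m|W|^2$. Both $\dot F$ and $dv$ are $O(r^{-5/2})$. Proposition 3(a) gives $\dot F=0$, $dv=0$ and $t=0$.

Since $H^1(N)^G=\mathbb R[\sigma]$ and $v=O(r^{-3/2})$, we can write $\kappa v=d\chi+\tau\sigma$ with $\chi=O(r^{-1/2})$. Then $(h,\chi,\tau)$ solves the linearization of (3), and it vanishes by Proposition 2.

*The hyperbolic region.* Rescale to curvature $-1$, and normalize $h$ and $v$ to have pointwise sizes $\varepsilon^{-1/2}|h|$ and $\varepsilon^{-3/2}|v|$. The integral part of the norm becomes the $H^2(\mathcal O)$-norm for the measure $\varepsilon^{-1}d\mathrm{vol}$. On $\mathcal O$ the operator is
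$$(h,v)\mapsto\Big(\tfrac12\nabla^*\nabla h-h+(\operatorname{tr}h)g-m\,\delta^*v,\ \ -\big(d\delta+\delta d+2(n-1)\big)v\Big). \tag{14}$$
The two diagonal operators are uniformly coercive, up to sign, on compactly supported sections. For the first, this follows from Koiso's inequality $\int|\nabla h|^2\ge n\int|h|^2$ for trace-free $h$ in curvature $-1$.

A subsequence converges, away from the axis of $\mathbb H^n$, to a translation-invariant element of the kernel of (14). On the quotient by a unit translation, it is in $H^2$ away from the core. Near the axis, $h=O(r^{-1/2})$ and $v=O(r^{-3/2})$, with the corresponding derivative bounds.

The axis has codimension at least 3. Integration by parts shows that the distribution $(d\delta+\delta d+2(n-1))v$ annihilates test forms vanishing on the axis. It is therefore a constant vector times the delta measure of the axis, and $G$-invariance makes that vector zero. So $v$ is smooth, and $v=0$ by coercivity. The singularity of $h$ is then removable, and $h=0$ as well.

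Thus $(h,v)\to0$ on each annulus of fixed rescaled radii. Multiply by a cutoff supported in $\mathcal O$ and equal to 1 beyond rescaled radius 2. Coercivity, applied first to $v$ and then to $h$, shows that the normalized $H^2(\mathcal O)$-norms tend to zero.

By Lemma 4, a unit ball of $\mathbb H^n$ covers its image in $M_\varepsilon$ with multiplicity at most $C/\varepsilon$. So the normalized norms control the $L^2$-norms on lifted balls. Interior estimates give $(h,v)\to0$ uniformly on $\mathcal O$.

*The intermediate region.* Return to the original scale. By Schauder estimates and the previous two cases, $\rho^{1/2}|h|+\rho^{3/2}|v|$ is bounded below at some points with $1\ll r\ll1/\varepsilon$. Rescaling there gives a nonzero limit on $\mathbb R^{n-1}\setminus\{0\}$ with
$$\Delta v=0,\qquad\tfrac12\Delta h+m\,\delta^*v=0,\qquad v=O(r^{-3/2}),\qquad h=O(r^{-1/2}).$$
This contradicts (L), applied first to $v$ and then to $h$. So $L$ is uniformly invertible.

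At $z=0$, the errors in (13) are supported in $\{r\le1/(2\varepsilon)\}$. They are $O(\varepsilon^2\rho^{-3/4})$ and $O(\varepsilon^2\rho^{-7/4})$ respectively, so their norm is $O(\varepsilon^{1/4})$. Since $|h|+\rho|v|\le C\|z\|$, with the corresponding derivative bounds, the nonlinear remainder satisfies
$$\|\mathcal Q(z)-\mathcal Q(z')\|\le C(\|z\|+\|z'\|)\|z-z'\|.$$
For the $L^2$ part of this estimate, bound one factor in $C^2$ and the other in $H^2$. The contraction principle and elliptic regularity complete the proof. ∎

## 8. Proof of the Theorem

### Removing the obstruction

For the solution of Proposition 5, put $F_1=\operatorname{div}W+m|W|^2$ and $\omega=dW$. Then
$$\mathcal D(F_1,\omega)=t\zeta-2\lambda W,\qquad d\omega=0, \tag{15}$$
and
$$|W|\le C\rho^{-3/2},\qquad|F_1|+|\omega|\le C\rho^{-5/2}. \tag{16}$$
The operator $(F_1,\omega)\mapsto(dF_1-\delta\omega,d\omega)$ has injective symbol, so interior Schauder estimates apply to (15). We claim that
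$$S:=|t|+\sup_M\rho^{1/2}(|F_1|+|\omega|)\le C\varepsilon^2. \tag{17}$$

Suppose $S/\varepsilon^2\to\infty$ along a sequence. Divide (15) by $S$. The term $2\lambda W/S$ is $o(1)\rho^{-3/2}$. On compact subsets of $N$, the triple $(F_1,\omega,t)/S$ therefore subconverges to a solution as in Proposition 3(a), hence to zero.

So the supremum in (17) is at least $S/2$, and it is attained at points where $\rho\to\infty$. By (16), these points satisfy $S\le C\rho^{-2}$, so $\varepsilon\rho\to0$. Rescaling there gives a nonzero solution of $dF_1=\delta\omega$, $d\omega=0$ in the flat metric, independent of $x_1$. Its components are harmonic on $\mathbb R^{n-1}\setminus\{0\}$ and are $O(r^{-1/2})$. This contradicts (L) and proves (17).

By (17), as $\varepsilon\to0$ the triple $(\lambda+F_1,\omega,t)/\lambda$ subconverges to a solution as in Proposition 3 with $c=1$. By part (b), for small $\varepsilon$ the number $t$ has opposite signs at the two endpoints of $J$. Since $t$ is continuous in $\gamma$, **there is $\gamma\in J$ with $t=0$.** For this value, $B=0$ and $E=\delta^*\xi$.

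### Removing the gauge

Identity (2) and the definition of $E$ now give
$$\Delta\xi+\operatorname{Ric}(\xi)-2\kappa\,(\delta^*\xi)(\theta,\cdot)=0,\qquad\operatorname{Ric}=\lambda g-\theta\otimes\theta-\kappa\,\delta^*\theta+\delta^*\xi. \tag{18}$$
Let $\varrho$ be comparable to $\eta\cosh s$ on the wormhole and to $\rho$ elsewhere. By Propositions 2 and 5, once $\varepsilon$ is small in terms of $\kappa$,
$$\varrho|\theta|+\varrho^2|\nabla\theta|\le C_0,\qquad\varrho^2|\nabla\xi|\le C_0\eta^{1/2}.$$
Here and below $C_0$ denotes constants independent of $\kappa$ and $\varepsilon$.

We also have the uniform Hardy inequality
$$\int_M\varrho^{-2}\phi^2\le C_0\int_M\big(|d\phi|^2+\varepsilon^2\phi^2\big).$$
To prove it, work inwards. The bound is immediate where $\varrho\asymp1/\varepsilon$. On $1\le r\le1/\varepsilon$, it follows from the radial Hardy inequality in $\mathbb R^{n-1}$, after a cutoff at $r\asymp1/\varepsilon$. The Poincaré inequality extends it to the fixed region $\Omega\cap\{r\le2\}$. The radial Hardy inequality in $\mathbb R^n$ then extends it to each half of the handle.

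Pair (18) with $\xi$, integrate, and apply the Hardy inequality to $|\xi|$. This gives
$$\int_M\big(|\nabla\xi|^2+\varepsilon^2|\xi|^2\big)\le C_0(\kappa+\eta^{1/2})\int_M\big(|\nabla\xi|^2+\varepsilon^2|\xi|^2\big).$$
For small $\kappa$ we conclude that $\xi=0$, and hence $E=0$.

Thus $g$ and $X=-mW^\sharp$ solve (1) on $M_\varepsilon\#(S^1\times S^{n-1})$, with $m=-\kappa^2$ and $\lambda=-(n-1)\varepsilon^2<0$. On the sphere $s=0$, the form $W$ is close to $W_*\ne0$, so $X\not\equiv0$.

The construction works for every sufficiently small $\kappa$ when $n=4,5$. Products of the four-dimensional examples with closed orientable hyperbolic manifolds give every $n\ge6$, with the same $m_0$. ∎
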